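\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\varepsilon}

\title{Kirszbraun-Type Theorems Force Nonnegative Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lipschitz maps from finite subsets of a metric space $X$ to a metric space $Y$ extend with the same constant if the balls of $Y$ have the \emph{Helly property}. By the \emph{Lang--Schroeder theorem}, they also extend if $X$ has nonnegative curvature and $Y$ is a complete CAT$(0)$ space. We prove a converse. Suppose that $X$ is geodesic and at least two-dimensional in a weak sense, that $Y$ is complete, and that such extensions exist. Then $Y$ has the Helly property or $X$ has nonnegative curvature. For such $X$ and uniquely geodesic $Y$, we determine all pairs with the extension property.
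\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\noindent
Most theorems on the extension of Lipschitz maps lose a constant factor. The \emph{Kirszbraun theorem}~\cite{Kir} loses nothing: a Lipschitz map defined on part of a Euclidean space, with values in a Euclidean space, extends with the same constant. The problem of finding the pairs of metric spaces for which this remains true goes back to Valentine~\cite{Val}; see also \cite{DGK,Sch2,AKP}.

Two general sources of such pairs have been found. One is combinatorial: if the balls of the target have the Helly property, then the domain can be arbitrary~\cite{AP}. The other is geometric: it suffices that the domain has nonnegative and the target has nonpositive curvature~\cite{LS}. As far as we know, converse statements have been proved only for normed spaces, or when one of the two spaces is a model plane (see Section~\ref{s:back}).

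In this paper we prove a converse for arbitrary complete targets. Roughly, a domain of dimension at least two has a Kirszbraun theorem not explained by the Helly property if and only if it is nonnegatively curved. The method comes from the work of Chandgotia, Pak and Tassy~\cite{CPT} on maps from $\Z^d$ to graphs.

\subsection{Main results}
We call $(X,Y)$ a \emph{Kirszbraun pair} if for all finite $A\subset X$, all $b\in X$ and all $L>0$, every $L$-Lipschitz map $A\to Y$ has an $L$-Lipschitz extension to $A\cup\{b\}$. This is weaker than asking for extensions from arbitrary subsets to all of $X$. It is not affected by rescaling either space.

A metric space $Y$ is \emph{$(n,2)$-Helly} if any $n$ closed balls $B(y_i,r_i)$ with $d(y_i,y_j)\le r_i+r_j$ for all $i,j$ have a common point. It is \emph{finitely hyperconvex} if this holds for every $n$. In that case $(X,Y)$ is a Kirszbraun pair for every $X$, since we can send $b$ to a common point of the balls $B(f(a),L\,d(a,b))$, $a\in A$.

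A geodesic space is \emph{nonnegatively curved} if in every geodesic triangle, the distance from a vertex to a point on the opposite side is at least the corresponding distance in the Euclidean triangle with the same side lengths. The reverse inequality defines \emph{CAT$(0)$ spaces}.

Finally, we say that $X$ \emph{approximates} a metric space $X'$ if every finite subset of $X'$ embeds into $X$, up to scaling, with distortion arbitrarily close to~$1$. A \emph{plane} is a two-dimensional real normed space. Our assumption on the dimension of $X$ is that it approximates some plane. This holds for Finsler manifolds and for convex sets in normed spaces, of dimension at least two. More generally, by Kirchheim's theorems on metric differentials and area~\cite{Kch}, it holds whenever $X$ contains a Lipschitz image of a Borel subset of $\R^2$ with positive two-dimensional Hausdorff measure.

\begin{thm}[Main theorem]\label{t:main}
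Let $X$ be a geodesic space which approximates a plane, and let $Y$ be a complete metric space. If $(X,Y)$ is a Kirszbraun pair, then $X$ is nonnegatively curved or $Y$ is finitely hyperconvex.
\end{thm}

Thus, if such an $X$ has a single triangle that fails the curvature comparison, then its complete Kirszbraun targets are exactly the finitely hyperconvex spaces. If it has none, then every complete CAT$(0)$ space is a target as well. Some assumption on the dimension is needed, see~$\S$\ref{ss:ex}.

When the geodesics of $Y$ are unique, we obtain the full list of pairs.

\begin{thm}\label{t:unique}
Let $X$ be a geodesic space which approximates a plane, and let $Y$ be complete and uniquely geodesic. Then $(X,Y)$ is a Kirszbraun pair if and only if
\begin{enumerate}
\item $Y$ is an $\R$-tree, or
\item $X$ is nonnegatively curved and $Y$ is CAT$(0)$.
\end{enumerate}
\end{thm}

\subsection{Structure of the paper}
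Section~\ref{s:back} reviews earlier work, states the results that we quote, and explains the idea. Theorem~\ref{t:main} is proved in Section~\ref{s:proof}. In Section~\ref{s:app} we deduce Theorem~\ref{t:unique}, describe the targets of all non-Euclidean normed and Finsler domains (Theorem~\ref{t:norm}), and describe the geodesic domains of all complete CAT$(0)$ targets (Corollary~\ref{c:had}). Section~\ref{s:fin} lists what remains open.

\section{Motivation and background}\label{s:back}

For normed spaces, the search for Kirszbraun pairs has a long history. Gr\"unbaum~\cite{Gru} proved that two planes form such a pair only if both are Euclidean or the unit ball of the target is a parallelogram. Sch\"onbeck~\cite{Sch1} proved that for Banach spaces of dimension at least two with a strictly convex target, both spaces must be Hilbert. See \cite{Sch2}, \cite[Ch.~2]{BL} and \cite{DG} for further results and other proofs. A normed space is strictly convex exactly when it is uniquely geodesic, so Theorem~\ref{t:unique} is the metric form of Sch\"onbeck's theorem.

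For metric spaces, the principal positive result is the following.

\begin{thm}[Lang and Schroeder \cite{LS}]\label{t:LS}
Let $X$ be a nonnegatively curved geodesic space and $Y$ a complete CAT$(0)$ space. Then every Lipschitz map from a subset of $X$ to $Y$ extends to $X$ with the same constant.
\end{thm}

It is known that nonnegative curvature of $X$ is necessary when the target is the Euclidean plane, see~\cite{AKP}. In that case the comparison triangles are present in the target from the start. A general target comes with no such triangles, and its geodesics may be far from unique. Producing the triangles is our main task.

On the combinatorial side, Aronszajn and Panitchpakdi~\cite{AP} showed that the Helly property characterizes the targets which work for all domains at once. We will use the fact that in a complete space it suffices to check four balls, and only approximately.

\begin{thm}[Miesch and Pav\'on {\cite[Theorems 1.1 and 1.2]{MP}}]\label{t:MP}
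Let $Y$ be complete. Suppose that for any four balls $B(y_i,r_i)$ with $d(y_i,y_j)\le r_i+r_j$ and any $\ve>0$, the balls $B(y_i,r_i+\ve)$ have a common point. Then $Y$ is finitely hyperconvex.
\end{thm}

We also use the \emph{Ekeland principle}~\cite{Eke}: if $F$ is continuous and bounded below on a complete metric space and $\eta>0$, then there is a point $o$ such that $F(p)\ge F(o)-\eta\, d(o,p)$ for all $p$.

Our starting point is the theorem in~\cite{CPT} that a graph has the extension property for $1$-Lipschitz maps from $\Z^d$ exactly when it is $(2d,2)$-Helly. Its proof rests on two observations. First, a constraint can be discarded once a closer constraint lies on a geodesic to the point of interest. Second, the extension property for fewer points can be used to create such closer constraints. Repeating the two steps slides an arbitrary configuration onto the coordinate axes, where only the Helly property is left to check.

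We run this procedure in the target. Two constraints are slid in turn towards a base point, and each step may use a different triangle of the domain. If the angle between them can always be made small, the target has medians, and then it has the Helly property. If the procedure gets stuck, we show that the obstruction is a Euclidean triangle with no shortcuts. Such triangles then force the curvature bound on the domain.

\section{Proof of the main theorem}\label{s:proof}

\subsection{Limits}
Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$, and write $\lambda Y$ for the space $Y$ with its metric multiplied by $\lambda$. A \emph{limit} of $Y$ is an ultralimit $\lim_\omega(\lambda_nY,o_n)$ with $\lambda_n>0$ and $o_n\in Y$. Every limit is complete, see \cite[Ch.~I.5]{BH}.

\begin{lemma}\label{l:limit}
Let $(X,Y)$ be a Kirszbraun pair and $Z$ a limit of $Y$. If $X$ approximates $X'$, then $(X',Z)$ is a Kirszbraun pair. In particular, so is $(X,Z)$.
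\end{lemma}

\begin{proof}
Let $A\subset X'$ be finite and nonempty, $b\in X'$, and let $f:A\to Z$ be $L$-Lipschitz. Choose $c_n>0$ and injections $\iota_n:A\cup\{b\}\to c_nX$ under which all distances converge to the original ones. Represent $f$ by maps $f_n:A\to\lambda_nY$. Since $A$ is finite, the maps $f_n\circ\iota_n^{-1}$ are $L_n$-Lipschitz on $\iota_n(A)$ for some $L_n>0$ with $\lim_\omega L_n=L$. Extend each of them to $\iota_n(b)$. The new values define a point of $Z$, which is a valid choice of $f(b)$.
\end{proof}

Until $\S$\ref{ss:end} we fix a plane $(E,\|\cdot\|)$. An \emph{$E$-space} is a complete metric space $Z$ such that $(E,Z)$ is a Kirszbraun pair. By Lemma~\ref{l:limit}, limits of $E$-spaces are $E$-spaces.

\subsection{Hinges}
Let $I(o,y):=\{p: d(o,p)+d(p,y)=d(o,y)\}$. If $y'\in I(o,y)$, then $I(o,y')\subset I(o,y)$, and
\begin{equation}\label{e:cull}
d(p,y)-d(o,y)\,\le\, d(p,y')-d(o,y')\qquad\text{for all } p.
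\end{equation}
In this sense the constraint $y$ is hidden behind $y'$, as in~\cite{CPT}. In an $E$-space, the set $I(o,y)$ has a point at every distance $t\in[0,d(o,y)]$ from $o$. To see this, extend a map from the endpoints of a segment in $E$.

A \emph{hinge} is a triple $(o;y,z)$ with $y,z\ne o$. Its \emph{arms} are the numbers $d(o,y)$ and $d(o,z)$, and it is \emph{bent} if $d(y,z)$ is less than their sum. A \emph{subhinge} is a hinge $(o;y',z')$ with $y'\in I(o,y)$ and $z'\in I(o,z)$. This relation is transitive. The \emph{opening} of a hinge is the infimum of $d(y',z')/t$ over all $t>0$ and all subhinges whose two arms equal~$t$.

\begin{lemma}[Sliding lemma]\label{l:slide}
Let $(o;y,z)$ be a hinge with arms $a,b$ in an $E$-space, and let $u,v\in E$ be unit vectors such that $d(y,z)\le\|au-bv\|$. Then for all $0<a'\le a$ and $0<b'\le b$ there is a subhinge $(o;y',z')$ with arms $a',b'$ and $d(y',z')\le\|a'u-b'v\|$. In particular, the opening is at most $\|u-v\|$.
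\end{lemma}

\begin{proof}
The map $0\mapsto o$, $au\mapsto y$, $bv\mapsto z$ is $1$-Lipschitz. Extend it to $a'u$ and $b'v$, and call the values $y'$ and $z'$. We have $d(o,y')\le a'$ and $d(y',y)\le a-a'$, so both are equalities. The same applies to $z'$. For the last claim take $a'=b'$.
\end{proof}

A \emph{median} of $y_1,y_2,y_3$ is a point of $I(y_1,y_2)\cap I(y_2,y_3)\cap I(y_1,y_3)$.

\begin{prop}\label{p:median}
In an $E$-space, either every triple has a median, or there is a bent hinge with opening at least $1/2$.
\end{prop}

\begin{proof}
Suppose $y_1,y_2,y_3$ have no median. Let $o$ be given by the Ekeland principle for $F(p):=\sum_i d(p,y_i)$ and $\eta=1/2$. Since $o$ is not a median, we may assume that $d(y_1,y_2)<d(o,y_1)+d(o,y_2)$. Thus $(o;y_1,y_2)$ is a bent hinge. Let $(o;y',z')$ be a subhinge with both arms equal to $t$. When we move from $o$ to $y'$, the distance to $y_1$ drops by $t$. The distance to $y_2$ drops by at least $t-d(y',z')$, by~\eqref{e:cull}. The distance to $y_3$ grows by at most $t$. Hence
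$$-t/2\,\le\, F(y')-F(o)\,\le\, d(y',z')-t,$$
so $d(y',z')\ge t/2$.
\end{proof}

We now treat the two alternatives in turn.

\subsection{The Helly property}
Medians alone do not give the Helly property, as $(\R^3,\ell_1)$ shows. The next proof rules out this cube configuration, which is familiar from the linear theory of Hanner~\cite{Han} and Lima~\cite{Lim}.

\begin{prop}\label{p:helly}
An $E$-space in which every triple has a median is $(4,2)$-Helly.
\end{prop}

\begin{proof}
We first recall that $E$ has unit vectors $u,v$ with $\|u\pm v\|\ge\sqrt2$, cf.~\cite{GL}. Indeed, by continuity there are unit vectors with $\|u+v\|=\|u-v\|=:c$. If $c<\sqrt2$, replace them by $(u\pm v)/c$, whose sum and difference have norm $2/c$. Now take four points of our space with mutual distances at most $D$, where $D>0$. They form a $1$-Lipschitz image of the points $\pm Du/\sqrt2$, $\pm Dv/\sqrt2$. Extending to the origin, we obtain:
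\begin{equation}\label{e:jung}
\text{any four points with mutual distances at most $D$ lie in a ball of radius $D/\sqrt2$.}
\end{equation}

Next, let $p,m\in I(o,y)$ and let $p'$ be a median of $p,m,y$. Then $p'\in I(o,y)$ and $p,m\in I(o,p')$. Adding the two resulting expressions for $d(o,p')$ gives
\begin{equation}\label{e:join}
d(o,p')\,=\,\tfrac12\bigl(d(o,p)+d(o,m)+d(p,m)\bigr)\,\le\, d(o,p)+d(o,m).
\end{equation}

Consider four balls $B(y_i,r_i)$ with $d(y_i,y_j)\le r_i+r_j$. Let $o$ be given by the Ekeland principle for $F(p):=\max_i\bigl(d(p,y_i)-r_i\bigr)$ and $\eta=1/40$. Assume that $F(o)>0$, and let $J$ be the set of indices which attain the maximum at $o$. For distinct $i,j\in J$ we have $d(o,y_i)+d(o,y_j)>d(y_i,y_j)$, so a median of $o,y_i,y_j$ differs from $o$. Therefore, for all small $t>0$, there are points
$$m_{ij}=m_{ji}\in I(o,y_i)\cap I(o,y_j)\quad\text{with}\quad d(o,m_{ij})=t.$$

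Fix $i\in J$. Start with $p=o$ and apply~\eqref{e:join} successively to the at most three points $m_{ij}$. We get a point $p_i\in I(o,y_i)$ with $d(o,p_i)\le3t$, such that all $m_{ij}$ lie in $I(o,p_i)$. For small $t$ we can choose $z_i\in I(p_i,y_i)$ with $d(o,z_i)=3t$. Then $d(z_i,m_{ij})=2t$, and so $d(z_i,z_j)\le4t$ for all $i,j\in J$.

By~\eqref{e:jung}, some point $w$ is within $2\sqrt2\,t$ of all $z_i$. We have $d(o,w)\le6t$, and~\eqref{e:cull} gives
$$d(w,y_i)\,\le\, d(o,y_i)-(3-2\sqrt2)\,t\qquad\text{for all } i\in J.$$
For small $t$ the indices outside $J$ do not interfere, so $F(w)\le F(o)-(3-2\sqrt2)\,t$. Since $3-2\sqrt2>6/40$, this contradicts the choice of $o$. Thus $F(o)\le0$, and $o$ lies in all four balls.
\end{proof}

\subsection{The plane is Euclidean}
In the second alternative, sliding cannot close the hinge, no matter how the successive triangles are placed in $E$. This produces a local linear reflection of the unit circle at each of its points. We finish with a local version of the classical characterization of ellipses by reflections, cf.~\cite{Ami}.

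\begin{prop}\label{p:euclid}
Suppose that an $E$-space has a bent hinge with opening $s>0$. Then $s<2$ and $E$ is Euclidean.
\end{prop}

\begin{proof}
Let the hinge be $(o;y,z)$, with arms $a_0,b_0$. By the intermediate value theorem there are unit vectors $u,v$ with $\|a_0u-b_0v\|=d(y,z)<a_0+b_0$. If $\|u-v\|=2$, then some functional of norm one equals $1$ at $u$ and $-1$ at $v$, which contradicts this inequality. So $s\le\|u-v\|<2$ by Lemma~\ref{l:slide}.

\smallskip
\noindent\emph{Step 1.} For all unit vectors $u,v,u',v'$ and all $a,b>0$,
\begin{equation}\label{e:comp}
\|u'-v'\|<s<\|u-v\|\quad\Longrightarrow\quad\|au'-bv'\|<\|au-bv\|.
\end{equation}
Indeed, we may assume that $a,b\le1$. Take a subhinge with equal arms $t$ whose ends are at distance at most $t\|u-v\|$. Slide it to a subhinge with arms $ta,tb$ whose ends are at distance at most $t\|au-bv\|$. If the conclusion of~\eqref{e:comp} fails, then Lemma~\ref{l:slide} applies to this subhinge with the vectors $u',v'$. It gives $s\le\|u'-v'\|$, a contradiction.

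\smallskip
\noindent\emph{Step 2.} Parametrize the unit circle of $E$ counterclockwise by a $2\pi$-periodic map $\ga$ that sweeps equal areas in equal times. Then $\ga(t+\pi)=-\ga(t)$. On the strip $S:=\R\times[0,\pi/2]$ define
$$\varphi(t,h):=\|\ga(t-h)+\ga(t+h)\|,\qquad\text{so that}\quad\varphi(t,0)=2,\quad\varphi(t,\pi/2)=0.$$

The set $\{\varphi=s\}$ has empty interior. Otherwise there are open arcs $P,Q$ of the unit circle with $\|p+q\|=s$ for all $p\in P$, $q\in Q$. Fix such $p,q$ and a functional $f$ of norm one with $f(p+q)=s$. On the unit circle, $f$ then has a local maximum at $p$ and at $q$. But $f$ is strictly monotone along each of the two arcs where $|f|<1$. Hence $f(p),f(q)\in\{\pm1\}$, which is impossible as $0<s<2$.

It follows that the closures $S_-$ and $S_+$ of the sets $\{\varphi<s\}$ and $\{\varphi>s\}$ cover $S$. By connectedness, for every $t$ there is $h$ with $(t,h)\in S_-\cap S_+$. Since $\varphi(t,h)=s$, we have $h_0\le h<\pi/2$ for a constant $h_0>0$ independent of $t$. Put $p:=\ga(t-h)$ and $q:=\ga(t+h)$. In~\eqref{e:comp}, let $(u',v')$ tend to $(p,-q)$ and let $(u,v)$ tend to $(q,-p)$. We get $\|ap+bq\|\le\|aq+bp\|$ for all $a,b>0$. Exchanging $a$ and $b$ shows that this is an equality.

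Thus the linear involution $R_t$ which exchanges $p$ and $q$ maps the arc $\ga([t-h,t+h])$ onto itself. Since $\det R_t=-1$, it preserves areas, and therefore
\begin{equation}\label{e:refl}
R_t\,\ga(t+x)=\ga(t-x)\qquad\text{for all } t\in\R,\ |x|\le h_0.
\end{equation}

\smallskip
\noindent\emph{Step 3.} For $0<\delta\le h_0$ put $g_\delta(x):=\det\bigl(\ga(x),\ga(x+\delta)\bigr)>0$. Let $|x-x'|\le h_0$ and $t:=(x+x'+\delta)/2$. By~\eqref{e:refl}, the map $R_t$ sends $\ga(x)$ to $\ga(x'+\delta)$ and $\ga(x+\delta)$ to $\ga(x')$. Hence $g_\delta(x)=g_\delta(x')$, so $g_\delta$ is constant. When $2\delta\le h_0$, the linear relation among three vectors in a plane now reads
$$\ga(x)+\ga(x+2\delta)\,=\,\frac{g_{2\delta}}{g_\delta}\,\ga(x+\delta).$$

Take $\delta=2\pi/2^k$ with $k$ large, and define a linear map $M$ by $M\ga(0)=\ga(\delta)$ and $M\ga(\delta)=\ga(2\delta)$. By the recurrence, $M\ga(j\delta)=\ga((j+1)\delta)$ for all $j$. So $M$ has finite order, and it preserves a positive definite quadratic form $Q_k$. We normalize this form so that $Q_k(\ga(j\delta))=1$ for all $j$. A quadratic form on a plane is determined by its values at three pairwise independent vectors, so $Q_k$ does not depend on $k$. By density, the unit circle of $E$ is an ellipse.
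\end{proof}

\subsection{Rigid triangles}
In this subsection $E$ is Euclidean, with norm $|\cdot|$. Let $T=(x_1,x_2,x_3)$ be a nondegenerate triangle in $E$. A \emph{copy} of $T$ in a space $Z$ is a triple $(y_1,y_2,y_3)$ with $d(y_i,y_j)\le|x_i-x_j|$. An interior point $q$ of $T$ is \emph{loose} for this copy if there is $p\in Z$ such that
$$d(p,y_i)<|q-x_i|\qquad\text{for } i=1,2,3.$$
The copy is \emph{rigid} if no interior point is loose. The first lemma shows that rigidity can be tested at a single point.

\begin{lemma}\label{l:loose}
For a copy of $T$ in an $E$-space, if one interior point is loose, then all are.
\end{lemma}

\begin{proof}
Let $q$ be loose, with $p$ as above. Let $q'$ be an interior point such that $q$ lies on the segment $[x_1,q']$. Move $q'$ perpendicularly towards the line $x_2x_3$ by a small distance $\ve$, and call the result $q''$. Then $|q''-x_i|<|q'-x_i|$ for $i=2,3$. The map $q\mapsto p$, $x_2\mapsto y_2$, $x_3\mapsto y_3$ is $1$-Lipschitz. Let $p'$ be the value of an extension at $q''$. For small $\ve$,
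$$d(p',y_1)\,\le\, \ve+|q'-q|+d(p,y_1)\,<\,|q'-x_1|.$$
So $q'$ is loose.

In homogeneous barycentric coordinates, we have shown that a loose point stays loose when one coordinate is decreased to any positive value. The coordinates of any other interior point can be scaled to be smaller than those of $q$, so three such moves reach it.
\end{proof}

\begin{lemma}\label{l:one}
Suppose that an $E$-space $Z$ has a bent hinge with opening $s>0$. Then some limit $W$ of $Z$ contains a rigid copy of a nondegenerate triangle.
\end{lemma}

\begin{proof}
We have $s<2$ by Proposition~\ref{p:euclid}. Choose unit vectors $u,v$ with $|u-v|=s$, and let $T:=(0,u,v)$. Take subhinges $(o;y_n,z_n)$ with equal arms $t_n$, such that $d(y_n,z_n)/t_n\to s$. They define a copy $(o,y,z)$ of $T$ in $W:=\lim_\omega(t_n^{-1}Z,o)$.

By Lemma~\ref{l:loose}, it suffices to show that the centroid $q:=(u+v)/3$ is not loose. Suppose it is. Then there are $n$, a point $p\in Z$ and $\ve>0$ such that, in the metric of $t_n^{-1}Z$,
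$$d(p,o)<|q|,\qquad d(p,y_n)<|q-u|,\qquad d(p,z_n)<|q-v|-\ve.$$
The map $0\mapsto o$, $u\mapsto y_n$, $q\mapsto p$ is $1$-Lipschitz. Let $y'$ be the value of an extension at $u/2$. Then $(o;y',z_n)$ is a subhinge with arms $1/2$ and $1$. Since $q$ lies on the segment from $u/2$ to $v$,
$$d(y',z_n)\,\le\, d(y',p)+d(p,z_n)\,<\,|u/2-v|-\ve.$$
Rotate $v$ slightly towards $u$, to get a unit vector $v'$ with $|v-v'|\le\ve$ and $|u-v'|<s$. Then $d(y',z_n)\le|u/2-v'|$. By Lemma~\ref{l:slide} the opening is at most $|u-v'|<s$, a contradiction.
\end{proof}

\begin{lemma}\label{l:all}
If an $E$-space contains a rigid copy of one nondegenerate triangle, then it contains, up to similarity, a rigid copy of every nondegenerate triangle.
\end{lemma}

\begin{proof}
Let $(y_1,y_2,y_3)$ be a rigid copy of $T=(x_1,x_2,x_3)$, and let $x_1'$ be an interior point of $T$. Extend the map $x_i\mapsto y_i$ to $x_1'$, with value $y_1'$. Then $(y_1',y_2,y_3)$ is a copy of $T':=(x_1',x_2,x_3)$. Choose an interior point $q$ of $T'$ such that $x_1'\in[x_1,q]$. The inequality $d(p,y_1')<|q-x_1'|$ implies $d(p,y_1)<|q-x_1|$. So if $q$ were loose for the new copy, it would be loose for the old one. By Lemma~\ref{l:loose}, the new copy is rigid.

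We may therefore move any one vertex into the interior. This replaces the angles at the other two vertices by arbitrary smaller positive angles. Let $\beta_1,\beta_2,\beta_3$ be the desired angles, and fix $0<\ve<\beta_3/3$. Move the first vertex so that the second and third angles are less than $\ve$. The first angle now exceeds $\beta_1+\ve$. Move the second vertex so that the first angle equals $\beta_1+\ve$. The second angle now exceeds $\pi-\beta_1-2\ve>\beta_2$. Finally, move the third vertex so that the first two angles equal $\beta_1$ and $\beta_2$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}\label{ss:end}
We first collect what has been proved.

\begin{prop}\label{p:dich}
Let $E$ be a plane, and let $Z$ be an $E$-space which is not $(4,2)$-Helly. Then $E$ is Euclidean. Moreover, every geodesic space $X$ for which $(X,Z)$ is a Kirszbraun pair is nonnegatively curved.
\end{prop}

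\begin{proof}
By Propositions~\ref{p:median} and~\ref{p:helly}, the space $Z$ has a bent hinge with positive opening. So $E$ is Euclidean by Proposition~\ref{p:euclid}. Let $W$ be the limit given by Lemma~\ref{l:one}. By Lemma~\ref{l:limit}, $W$ is an $E$-space and $(X,W)$ is a Kirszbraun pair.

Take $a_1,a_2,a_3\in X$ and a point $b$ on a geodesic from $a_1$ to $a_2$. Let $T=(x_1,x_2,x_3)$ be the Euclidean triangle with the same side lengths, and let $\bar b\in[x_1,x_2]$ correspond to $b$. Suppose that
\begin{equation}\label{e:thin}
d(b,a_3)<|\bar b-x_3|.
\end{equation}
Then $b\ne a_1,a_2$. Also $T$ is nondegenerate. Otherwise $\bar b\in[x_i,x_3]$ for some $i\in\{1,2\}$, and~\eqref{e:thin} would violate the triangle inequality for $a_i,b,a_3$.

By Lemma~\ref{l:all}, after rescaling, $W$ contains a rigid copy $(y_1,y_2,y_3)$ of $T$. The map $a_i\mapsto y_i$ is $1$-Lipschitz. Extending it to $b$, we get $p\in W$ with $d(p,y_i)\le d(b,a_i)$ for all $i$. Now move $\bar b$ slightly into the interior of $T$, perpendicularly to the side $x_1x_2$, and call the result $q$. The distances to $x_1$ and $x_2$ strictly increase, and the strict inequality~\eqref{e:thin} persists. Hence $d(p,y_i)<|q-x_i|$ for all $i$. So $q$ is loose, a contradiction.
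\end{proof}

Now let $(X,Y)$ be a Kirszbraun pair, where $X$ approximates a plane $E$, and $Y$ is complete but not finitely hyperconvex. Fix $o\in Y$ and put $Z:=\lim_\omega(Y,o)$. By Lemma~\ref{l:limit}, $Z$ is an $E$-space and $(X,Z)$ is a Kirszbraun pair.

By Theorem~\ref{t:MP}, there are four balls $B(y_i,r_i)$ in $Y$ with $d(y_i,y_j)\le r_i+r_j$, and $\ve>0$, such that the balls $B(y_i,r_i+\ve)$ have no common point. The balls in $Z$ with the same centers and with radii $r_i$ then have no common point either. So $Z$ is not $(4,2)$-Helly. By Proposition~\ref{p:dich}, the plane $E$ is Euclidean and, if $X$ is geodesic, $X$ is nonnegatively curved. \qed

\section{Applications of the main theorem}\label{s:app}

\subsection{Normed and Finsler domains}
The conclusion that $E$ is Euclidean did not use geodesics in $X$. The last argument therefore also proves the following.

\begin{thm}\label{t:norm}
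Let $X$ be a metric space which approximates a non-Euclidean plane, and let $Y$ be complete. Then $(X,Y)$ is a Kirszbraun pair if and only if $Y$ is finitely hyperconvex.
\end{thm}

The theorem applies to every normed space which is not an inner product space, since the parallelogram law involves only two vectors. For such a domain it suffices to assume that $1$-Lipschitz maps extend, as $\lambda X$ is isometric to $X$. The case of $(\R^d,\ell_1)$ with a proper target is the continuous theorem of~\cite{CPT}, combined with Theorem~\ref{t:MP}. There the Helly property is forced by the star formed by the coordinate axes. A strictly convex space has no stars with three legs, yet its complete targets are the same unless it is an inner product space.

The theorem also applies to reversible Finsler manifolds which are not Riemannian, by passing to a tangent space. It applies to the Cayley graphs of $\Z^d$, $d\ge2$, with respect to any finite generating set, since their asymptotic norms are polyhedral.

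\subsection{Uniquely geodesic targets}
Recall that an $\R$-tree is a geodesic space in which every geodesic triangle is a tripod. Such a space is finitely hyperconvex, by the Helly property of subtrees. Conversely,
\begin{equation}\label{e:tree}
\text{a uniquely geodesic $(3,2)$-Helly space is an $\R$-tree.}
\end{equation}
Indeed, given $y_1,y_2,y_3$, choose radii with $r_i+r_j=d(y_i,y_j)$ for $i\ne j$. A common point of the three balls is a median, and by uniqueness all three sides pass through it.

\begin{proof}[Proof of Theorem~\ref{t:unique}]
The ``if'' part follows from the remark on trees and Theorem~\ref{t:LS}. For the converse, let $(X,Y)$ be a Kirszbraun pair, where $Y$ is not an $\R$-tree. By~\eqref{e:tree}, $Y$ is not finitely hyperconvex. By Theorems~\ref{t:main} and~\ref{t:norm}, $X$ is nonnegatively curved and approximates the Euclidean plane. It remains to show that $Y$ is CAT$(0)$.

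Take $y_1,y_2,y_3\in Y$ and an interior point $m$ of the geodesic from $y_1$ to $y_2$. Let $x_1,x_2,x_3,\bar m$ be the comparison points. Move $x_3$ perpendicularly away from the line $x_1x_2$ by $\ve>0$, so that $|x_i-x_3|>d(y_i,y_3)$ for $i=1,2$. Put $x_0:=2x_1-x_2$. Choose points $a_0^n,\ldots,a_3^n,m_n$ in rescaled copies $c_nX$ whose mutual distances converge to those of $x_0,\ldots,x_3,\bar m$. Adjust $c_n$ so that $d(a_1^n,a_2^n)=d(y_1,y_2)$. Let $b_n$ lie on a geodesic from $a_1^n$ to $a_2^n$, with $d(a_1^n,b_n)=d(y_1,m)$.

In a nonnegatively curved space, the three Euclidean comparison angles formed at one point by three other points add up to at most $2\pi$, see~\cite{BGP,AKP}. Apply this at $a_1^n$ to the points $a_0^n,m_n,b_n$. The angle between $a_0^n$ and $m_n$ tends to $\pi$. So does the angle between $a_0^n$ and $b_n$, because $d(a_0^n,b_n)\ge d(a_0^n,a_2^n)-d(b_n,a_2^n)$. Hence the third angle tends to $0$, and so $d(b_n,m_n)\to0$.

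For large $n$, the map $a_i^n\mapsto y_i$, $i=1,2,3$, is $1$-Lipschitz. An extension sends $b_n$ to a point of $I(y_1,y_2)$, and by uniqueness of geodesics this point is $m$. Thus
$$d(m,y_3)\,\le\,\lim_{n\to\infty}d(b_n,a_3^n)\,=\,|\bar m-x_3|.$$
Letting $\ve\to0$ gives the CAT$(0)$ inequality.
\end{proof}

When the target is known to be CAT$(0)$, no assumption on the dimension of $X$ is needed.

\begin{corollary}\label{c:had}
Let $Y$ be a complete CAT$(0)$ space which is not an $\R$-tree, and let $X$ be any geodesic space. Then $(X,Y)$ is a Kirszbraun pair if and only if $X$ is nonnegatively curved.
\end{corollary}

\begin{proof}
Theorem~\ref{t:LS} gives the ``if'' part. It also shows that $Y$ is an $E$-space for the Euclidean plane $E$. By~\eqref{e:tree}, $Y$ is not $(4,2)$-Helly. Now apply Proposition~\ref{p:dich} with $Z=Y$.
\end{proof}

\subsection{Examples}\label{ss:ex}
Theorem~\ref{t:main} fails if the plane is omitted from its hypotheses. Let $X$ be a tripod and $Y=(\R^3,\ell_1)$. For finite $A\subset X$ and $b\in X$, all but at most three points of $A$ are hidden from $b$ behind other points of $A$. The space $Y$ is geodesic and has coordinatewise medians, so it is $(3,2)$-Helly, see~\cite{MP}. Thus $(X,Y)$ is a Kirszbraun pair, as in~\cite{CPT}. However, $X$ is not nonnegatively curved, and $Y$ is not $(4,2)$-Helly: the unit balls around the four points of $\{0,1\}^3$ with even coordinate sum have no common point.

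Theorem~\ref{t:unique} fails without uniqueness of geodesics. Let $Y$ be the product of the Euclidean plane and a line, with the maximum of the two metrics. Maps to $Y$ can be extended in each factor separately, so $(X,Y)$ is a Kirszbraun pair for every nonnegatively curved $X$. But $Y$ is neither CAT$(0)$ nor finitely hyperconvex.

\section{Final remarks and open problems}\label{s:fin}

\subsection{}
We have not described the targets of nonnegatively curved domains when geodesics in the target are not unique. The last example shows that the two mechanisms can be mixed. Suppose a complete space forms a Kirszbraun pair with the Euclidean plane. Does it form one with every nonnegatively curved space? For uniquely geodesic targets the answer is yes, by Theorem~\ref{t:unique}.

\subsection{}
Apart from Proposition~\ref{p:dich} and Corollary~\ref{c:had}, our results do not cover domains which approximate no plane. Suppose that $X$ is an arbitrary geodesic space, $Y$ is complete, and $(X,Y)$ is a Kirszbraun pair. Must $X$ be nonnegatively curved or $Y$ be $(3,2)$-Helly? The Heisenberg group with its Carnot--Carath\'eodory metric is a natural first test.

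\subsection{}
Lang and Schroeder also extend $1$-Lipschitz maps from curvature at least $\kappa$ to curvature at most $\kappa$, with a restriction on the diameter when $\kappa>0$. For $\kappa\ne0$ this property is not invariant under scaling, while our proof uses all Lipschitz constants. It would be interesting to find a converse at a fixed scale which also recovers the number $\kappa$.

\end{document}
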